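# The Base of the Double Exponential in Projected Model Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projected model counting (PMC) asks how many assignments to a chosen set of variables extend to a model of a CNF formula. Fichte, Hecher, Morak, Thier, and Woltran solve it in time $2^{2^{k+4}}\mathrm{poly}(n)$ on formulas of size $n$ and primal treewidth $k$, and Bannach and Hecher lowered the constant $4$ to $3.59$. We give an algorithm with runtime $4^{2^k}2^{O(k)}n^2\log n$. The same bound holds for incidence treewidth, and for pathwidth the base drops from $4$ to $2$.

We also prove matching conditional lower bounds. They do not use the exponential time hypothesis, whose refutation was recently announced. A base below $4$ for treewidth, even on 3-CNF formulas, would solve Max-$h$-SAT on $N$ variables in time $(2-\delta)^N$ with one $\delta>0$ for all $h$. A base below $2$ for primal pathwidth would count the models of arbitrary polynomial-size Boolean formulas in time $(2-\delta)^N$. Unless such algorithms exist, the optimal base is exactly $4$ for treewidth and exactly $2$ for primal pathwidth.

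## 1 Introduction

Many quantitative reasoning tasks reduce to counting the models of a Boolean formula (#SAT). Encodings often need auxiliary variables whose values should not be counted. *Projected model counting* (PMC) [4] accounts for this by identifying models that agree on a given set of *projection variables*. The problem is complete for $\#\cdot\mathrm{NP}$ [15], so it is natural to exploit structural parameters such as treewidth.

Fichte, Hecher, Morak, Thier, and Woltran [17] solve PMC in time $2^{2^{k+4}}$ times a nearly quadratic factor, where $k$ is the treewidth of the primal graph. Bannach and Hecher [6] obtain $2^{2^{k+3.59}}\mathrm{poly}(n)$ by an encoding into #SAT, which is the best explicit bound we know of. Written as $b^{2^k}$, these runtimes have *base* $b=65536$ and $b\approx4096$. Capelli and Mengel [11] obtain $2^{2^{O(k)}}n$, also for the incidence graph. They use a subset construction related to earlier work of Chen [12] and of Ferrara, Pan, and Vardi [16]. If one tracks constants, such a construction with pairwise joins has base $16$ on the primal graph.

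On the other side, runtime $2^{2^{o(k)}}\mathrm{poly}(n)$ is impossible under the exponential time hypothesis (ETH) [17, 23]. This does not determine the base. Moreover, two preprints from October 2026 refute ETH [13, 25], which removes the premise. One can fall back on the weaker Satisfiability Hypothesis [24], but it is insensitive to constant factors in the exponent. This leaves two questions: what is the right base, and could PMC now be solvable in time $2^{o(2^k)}\mathrm{poly}(n)$?

**Contributions.** We answer both questions, relative to two hypotheses stated in Section 2.

1. We solve PMC in time $2^{2^{k+1}+O(k)}n^2\log n$ if the primal *or* the incidence graph has treewidth $k$. For pathwidth $k$ the time is $2^{2^k+O(k)}n^2\log n$ (Theorem 1). These bounds are unconditional.
2. We show that *base $4$ is optimal for treewidth*, for both graphs and already for 3-CNF formulas, unless Max-$h$-SAT admits an exponential saving that is independent of $h$ (Theorem 2).
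3. We show that *base $2$ is optimal for primal pathwidth*, unless satisfiability of general Boolean formulas admits an exponential saving (Theorem 3). Further, runtime $2^{o(2^k)}\mathrm{poly}(n)$ is possible for this parameter if and only if #SAT is subexponential in the pathwidth (Corollary 2).

The two bases differ for a concrete reason. Neighboring bags can be assumed to share at most $k$ variables, so only a subset of $\{0,1\}^k$ is passed between them. On a tree, however, many subtrees can meet in one bag of $k+1$ variables, each missing a different variable. We show that together they can make use of almost all $2^{k+1}$ assignments of that bag.

Our tables are those of the subset construction [11, 12, 16], and the upper bound for primal pathwidth is essentially that of [16]. Speeding up joins by linear transforms is a standard technique [8, 26, 27]. What we add on the algorithmic side is a join whose cost is the same whether the bag holds variables or clauses. Both lower bounds use non-projection variables as a binary address, following Lampis and Mitsou [23]. The new task is to waste only a vanishing fraction of the addresses and no extra variable per bag.

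## 2 Preliminaries

We write $[N]=\{1,\dots,N\}$. Logarithms are binary.

**Satisfiability.** A *CNF formula* $F$ is a set of clauses over the variables $\mathrm{var}(F)$. It is a *3-CNF formula* if all clauses have at most three literals. A partial assignment *satisfies* a clause if it makes one of its literals true. We write $\#F$ for the number of models of $F$. A *general formula* is a tree of Boolean gates of fan-in at most two with variables or constants at the leaves. Its size is its number of nodes. *Max-$h$-SAT* asks for the largest number of simultaneously satisfiable clauses in a list of clauses with at most $h$ literals each.

**Projected Model Counting.** An instance of PMC is a pair $(F,P)$ with a CNF formula $F$ and $P\subseteq\mathrm{var}(F)$. Its size is denoted by $n$. The task is to compute the number $\mathrm{pmc}(F,P)$ of assignments to $P$ that extend to a model of $F$. We assume that $F$ has no empty clause.

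**Example 1.** Let $F=\{\neg p_1\vee\neg y,\ \neg p_2\vee y\}$ and $P=\{p_1,p_2\}$. Only $p_1=p_2=1$ fails to extend to a model, so $\mathrm{pmc}(F,P)=3$.

**Tree Decompositions and Treewidth.** The *primal graph* of $F$ has the variables as vertices and joins two of them if they share a clause. The *incidence graph* has the variables and clauses as vertices and joins each clause to its variables.

A *tree decomposition* (TD) of a graph is a rooted tree with a *bag* $\chi(t)$ of vertices at each node $t$. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. Every clique then lies in a bag. The *width* is the largest bag size minus one, and the *treewidth* is the least width of a TD. *Path decompositions* and *pathwidth* arise when the tree is a path.

A TD is *nice* if its root and leaves have empty bags and every inner node is of one of three types. An *introduce* node adds one vertex to the bag of its only child, and a *removal* node deletes one. A *join* node has two children with the same bag as itself.

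For a graph with $\nu$ vertices and treewidth at most $k$, a nice TD of width at most $k$ with $O((k+1)\nu)$ nodes can be computed in time $2^{O(k^3)}\nu$. If the pathwidth is at most $k$, the same holds with no join nodes [9, 10].

**Computational Complexity.** Our algorithms are deterministic and run on a random-access machine. We let $\gamma(n)=O(n\log n)$ bound the cost of adding or multiplying $n$-bit integers [19]. Our lower bounds are proved as unconditional reductions. To interpret them, we use the following two hypotheses.

> **Uniform Max-SAT Hypothesis.** For every $\delta>0$ there is an $h$ such that Max-$h$-SAT with $N$ variables and $m$ clauses cannot be solved in time $2^{(1-\delta)N}\mathrm{poly}(N+m)$.

> **Formula-SAT Hypothesis.** There is no $\delta>0$ such that satisfiability of general formulas with $N$ variables and size $s$ can be decided in time $2^{(1-\delta)N}\mathrm{poly}(s)$.

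The order of the quantifiers in the first hypothesis matters. For each *fixed* $h$ an exponential saving is now known [3, 18], but it tends to zero as $h$ grows. The underlying hyperclique saving in [3] is $2^{-\Theta(2^h)}$. The refutations of ETH do not cover dense Max-$h$-SAT instances, as explained in [3]. Barriers with a saving independent of the arity appear earlier in [1].

The second hypothesis is a version of NC-SETH [2]. It follows from the first, because "at least $j$ clauses are satisfied" is expressed by an efficiently constructible formula of polynomial size. It also follows from its analogue for CNF formulas of unbounded clause length [14], which remains open [24]. We know of no refutation of either hypothesis.

## 3 Counting Projected Models with Signatures

Section 3.1 presents one table algorithm for both graphs. Section 3.2 proves it correct, and Section 3.3 shows how to run it within the claimed time.

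### 3.1 The Table Algorithm

Fix $(F,P)$ and a nice TD of width at most $k$ of the primal or the incidence graph. Let $X_t$ be the set of variables and $C_t$ the set of clauses in $\chi(t)$. In the primal case, $C_t=\emptyset$.

A vertex is *forgotten at $t$* if it occurs in a bag below $t$ but not in $\chi(t)$. All bags containing it then lie below $t$. Let $V_t$ be the set of variables forgotten at $t$. The set $E_t$ of *settled* clauses consists of

- the clauses with a variable in $V_t$, in the primal case;
- the clauses forgotten at $t$, in the incidence case.

**Definition 1 (Signature).** Let $\alpha$ be an assignment to $P\cap V_t$. Its *signature* $\mathrm{sig}_t(\alpha)$ is the set of all pairs $(\beta,D)$ with $\beta\in\{0,1\}^{X_t}$ and $D\subseteq C_t$ for which some assignment $\mu\supseteq\alpha$ to $V_t$ has the following properties:

1. $\mu\cup\beta$ satisfies all clauses in $E_t$;
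2. $\mu$ alone satisfies all clauses in $D$.

We call such a $\mu$ a *witness* for $(\beta,D)$.

The table $\tau_t$ is to contain a row $\langle S,a\rangle$ whenever exactly $a>0$ assignments have signature $S$. Listing 1 computes it bottom-up, using two operations.

Suppose that $t$ has child $t'$ and removes the variable $x$. For $b\in\{0,1\}$, let $\beta_b=\beta\cup\{x\mapsto b\}$, and let $C^b$ be the set of clauses of $C_t$ satisfied by $x\mapsto b$. Put
$$S^b=\{(\beta,D)\mid D\subseteq C_t,\ (\beta_b,D\setminus C^b)\in S,\ \beta_b\text{ satisfies }E_t\setminus E_{t'}\}.$$
For a join node, put
$$S_1\cdot S_2=\{(\beta,D_1\cup D_2)\mid(\beta,D_1)\in S_1,\ (\beta,D_2)\in S_2\}.$$

> **Listing 1: Table algorithm SIG at node $t$.**
>
> - If $t$ is a leaf, output $\langle\{(\emptyset,\emptyset)\},1\rangle$.
> - If $t$ has one child $t'$, then for each $\langle S,a\rangle\in\tau_{t'}$:
>   - if $t$ introduces a variable, output $\langle\{(\beta,D)\mid(\beta|_{X_{t'}},D)\in S\},a\rangle$;
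>   - if $t$ introduces a clause, output $\langle S,a\rangle$;
>   - if $t$ removes a clause $c$, output $\langle S',a\rangle$, where $S'$ contains $(\beta,D)$ with $D\subseteq C_t$ if $(\beta,D\cup\{c\})\in S$, or if $(\beta,D)\in S$ and $\beta$ satisfies $c$;
>   - if $t$ removes a variable outside $P$, output $\langle S^0\cup S^1,a\rangle$;
>   - if $t$ removes a variable in $P$, output $\langle S^0,a\rangle$ and $\langle S^1,a\rangle$.
> - If $t$ joins $t_1$ and $t_2$, output $\langle S_1\cdot S_2,a_1a_2\rangle$ for all $\langle S_1,a_1\rangle\in\tau_{t_1}$ and $\langle S_2,a_2\rangle\in\tau_{t_2}$.
> - Form $\tau_t$ by adding up the counters of outputs with the same first component.

**Example 2.** Decompose the primal graph of Example 1 with a join node whose bag is $\{y\}$, where $p_1$ is forgotten on the left and $p_2$ on the right. We write a signature as a set of values of $y$. The left signatures are $\{0,1\}$ and $\{0\}$, and the right ones are $\{0,1\}$ and $\{1\}$. The join yields $\{0,1\}$, $\{0\}$, $\{1\}$, and $\emptyset$, each with counter $1$. The three nonempty signatures account for the three projected models.

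### 3.2 Correctness of the Algorithm

**Lemma 1.** For every node $t$ and every $S$, the counter of $S$ in $\tau_t$ is the number of assignments $\alpha$ to $P\cap V_t$ with $\mathrm{sig}_t(\alpha)=S$. Here a missing row has counter $0$. At the root, the counter of $\{(\emptyset,\emptyset)\}$ is $\mathrm{pmc}(F,P)$.

*Proof.* We first note that
$$\mathrm{var}(E_t)\subseteq V_t\cup X_t.\tag{1}$$
In the primal case, the variables of a settled clause lie in a common bag. This bag contains a forgotten variable, so it is below $t$. In the incidence case, each variable of a settled clause shares a bag with that clause, and this bag is again below $t$.

We proceed by induction. The claim is clear at leaves. At the other nodes we show that Listing 1 turns the signatures at the children into the signature at $t$.

*Introduce nodes.* Here $V_t=V_{t'}$ and $E_t=E_{t'}$. By (1), an introduced variable does not occur in $E_t$, so its value is irrelevant. An introduced clause shares no bag with a variable of $V_t$ and hence contains none of them. It therefore cannot belong to $D$.

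*Removal of a clause $c$.* Here $V_t=V_{t'}$ and $E_t=E_{t'}\cup\{c\}$. The assignment $\mu\cup\beta$ satisfies $c$ if and only if $\mu$ does or $\beta$ does. These are the two cases in the listing.

*Removal of a variable $x$.* Write $\mu=\mu'\cup\{x\mapsto b\}$. The set $E_t\setminus E_{t'}$ is empty in the incidence case. In the primal case its clauses have no variable in $V_{t'}$, so by (1) they use only variables of $X_{t'}$. Hence $\mu$ is a witness for $(\beta,D)$ if and only if $\beta_b$ satisfies $E_t\setminus E_{t'}$ and $\mu'$ is a witness for $(\beta_b,D\setminus C^b)$ at $t'$. If $x\notin P$, the witness may choose $b$, which gives $S^0\cup S^1$. If $x\in P$, each assignment at $t'$ has two extensions at $t$, with signatures $S^0$ and $S^1$.

*Join nodes.* The set $V_t$ is the disjoint union of $V_{t_1}$ and $V_{t_2}$, and $E_t=E_{t_1}\cup E_{t_2}$. So assignments $\alpha$ and $\mu$ at $t$ correspond bijectively to pairs $(\alpha_1,\alpha_2)$ and $(\mu_1,\mu_2)$. By (1), $\mu\cup\beta$ satisfies $E_t$ if and only if $\mu_i\cup\beta$ satisfies $E_{t_i}$ for both $i$. Further, $\mu$ satisfies $D$ if and only if $D=D_1\cup D_2$ with $\mu_i$ satisfying $D_i$. Thus $\mathrm{sig}_t(\alpha)=\mathrm{sig}_{t_1}(\alpha_1)\cdot\mathrm{sig}_{t_2}(\alpha_2)$.

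At the root, $V_t=\mathrm{var}(F)$ and $E_t=F$. So $(\emptyset,\emptyset)\in\mathrm{sig}_t(\alpha)$ if and only if $\alpha$ extends to a model of $F$. ∎

### 3.3 Runtime Analysis (Upper Bounds)

A signature is a subset of a set of size $2^{|\chi(t)|}$, so a table has at most $2^{2^{|\chi(t)|}}$ rows. Enumerating pairs of rows at a join would square this bound. We avoid this in one of two ways. If the bag has few clauses, we use a fast bilinear algorithm. If it has many, only few sets can be signatures.

**Lemma 2.** The table of a join node can be computed in time $2^{2^{k+1}+O(k)}\gamma(n)$.

*Proof.* Let $j=|C_t|$ and $r=2^{|X_t|}$, so that $r2^j\le2^{k+1}$. Let $M$ be the set of all families of subsets of $C_t$ that are closed under taking subsets, including the empty family. Put $d_j=|M|$. The first values are the Dedekind numbers
$$d_0=2,\quad d_1=3,\quad d_2=6,\quad d_3=20,\quad d_4=168.$$
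The operation $A\cdot B=\{D_1\cup D_2\mid D_1\in A,\ D_2\in B\}$ on $M$ is commutative, and $A\cdot B$ is empty exactly if $A$ or $B$ is.

For each $\beta$, the family $\{D\mid(\beta,D)\in\mathrm{sig}_t(\alpha)\}$ belongs to $M$. Hence signatures are elements of $M^r$, and the join multiplies them coordinatewise. Viewing the child tables as vectors $f_1,f_2\in\mathbb Z^{M^r}$, we must compute
$$(f_1*f_2)(S)=\sum_{S_1\cdot S_2=S}f_1(S_1)f_2(S_2).$$

*Case $j\ge4$.* A family over $j+1$ clauses is determined by its members that contain the last clause and its members that do not. This gives $d_{j+1}\le d_j^2$. Since $d_4\le2^8$, we obtain $d_j^2\le2^{2^j}$ for all $j\ge4$. There are thus at most $d_j^{2r}\le2^{2^{k+1}}$ pairs of rows, and we enumerate them.

*Case $j\le3$.* First let $r=1$. For $f\in\mathbb Z^M$, consider the following linear forms:

- the sum of all entries of $f$;
- $f(A)$, for each nonempty $A\in M$;
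- $f(A)+f(B)$, for each unordered pair of distinct nonempty $A,B\in M$.

They are the rows of a matrix $U$ with $R_j=1+\binom{d_j}{2}$ rows. We claim that there is an integer matrix $W$ with
$$f_1*f_2=W(Uf_1\odot Uf_2),\tag{2}$$
where $\odot$ is the entrywise product.

By commutativity, each $(f_1*f_2)(S)$ with $S\neq\emptyset$ is a sum of terms $f_1(A)f_2(A)$ and of terms
$$\begin{aligned}&f_1(A)f_2(B)+f_1(B)f_2(A)\\&\quad=(f_1(A)+f_1(B))(f_2(A)+f_2(B))-f_1(A)f_2(A)-f_1(B)f_2(B),\end{aligned}$$
with $A$ and $B$ nonempty and distinct. This is Karatsuba's identity. The remaining entry $(f_1*f_2)(\emptyset)$ is $(\sum f_1)(\sum f_2)$ minus all other entries. This proves (2).

For $j=0,1,2,3$ we have $R_j=2,4,16,191$. In each case $d_j\le R_j\le2^{2^j}$.

For general $r$, it follows that
$$f_1*f_2=W^{\otimes r}\bigl(U^{\otimes r}f_1\odot U^{\otimes r}f_2\bigr).$$
Indeed, both sides are bilinear, and by (2) they agree on unit vectors, which are Kronecker products of unit vectors. We apply each Kronecker power one factor at a time, as in Yates's algorithm [28]. The matrices $U$ and $W$ have constant size, and all intermediate vectors have length at most $R_j^r\le2^{2^{k+1}}$. So $O(r2^{2^{k+1}})$ arithmetic operations suffice.

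Counters are at most $2^n$, and each of the $O(r)$ stages enlarges numbers by at most a constant factor. In both cases, all integers therefore have $O(n+2^k)$ bits. One operation, including the handling of indices, costs $2^{O(k)}\gamma(n)$. ∎

**Theorem 1.** Let $(F,P)$ be an instance of PMC of size $n$.

1. If the primal or the incidence graph of $F$ has treewidth at most $k$, then $\mathrm{pmc}(F,P)$ can be computed in time $2^{2^{k+1}+O(k)}\cdot n\cdot\gamma(n)$.
2. If one of these graphs has pathwidth at most $k$, then time $2^{2^{k}+O(k)}\cdot n\cdot\gamma(n)$ suffices.

No decomposition needs to be supplied.

*Proof.* We compute a nice decomposition in time $2^{O(k^3)}n$, which is within both bounds, and run SIG. The result is correct by Lemma 1.

In the primal case, each clause belongs to $E_t\setminus E_{t'}$ for exactly one removal node $t$. We tabulate the assignments satisfying these sets in total time $2^{O(k)}n$. A node with one child then costs $2^{O(k)}\gamma(n)$ per row of the child table, where equal signatures are merged by sorting. There are $O((k+1)n)$ nodes, so Lemma 2 gives the first claim.

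For the second claim there are no join nodes. A node whose bag has at most $k$ elements has at most $2^{2^k}$ rows. A node whose bag has $k+1$ elements is an introduce node. Its child has a bag of $k$ elements, and introducing a vertex does not increase the number of rows. Hence every table has at most $2^{2^k}$ rows. ∎

The same bounds hold for deciding a quantified formula $\forall P\,\exists Y.F$, since it is true if and only if $\mathrm{pmc}(F,P)=2^{|P|}$.

## 4 Limits for Treewidth: Base Four

We reduce from counting set covers. A *set system of rank $h$* consists of a universe and a list $A_1,\dots,A_m$ of nonempty subsets of size at most $h$. Repetitions are allowed. A *cover* is a set $J\subseteq[m]$ such that $\bigcup_{j\in J}A_j$ is the whole universe.

The basic encoding uses one projection variable $p_j$ per set and $k+1$ variables $y$ that address an element. It requires that $p_j$ imply $y\notin A_j$. The projected models are then exactly the non-covers. Example 1 is this encoding for the sets $\{1\}$ and $\{0\}$.

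As it stands, $p_j$ is adjacent to all of $y$, which gives width $k+1$. At base $4$, this one extra unit would square the runtime. Section 4.1 removes it, and Section 4.2 connects covers to Max-SAT.

### 4.1 Saving One Address Bit

We look for a large set of addresses in which any $h$ addresses can be recognized without reading one of the bits. Let $z^{\oplus i}$ denote $z$ with coordinate $i$ flipped. The construction uses the syndrome map of a Hamming code.

**Lemma 3.** For all $h\ge1$ and $\delta>0$ there are $g\ge1$ and $Z\subseteq\{0,1\}^g$ with $|Z|\ge(1-\delta)2^g$ and the following property. For any $z_1,\dots,z_h\in Z$ there is a coordinate $i$ such that $z_1^{\oplus i},\dots,z_h^{\oplus i}\notin Z$.

*Proof.* Choose $u\ge1$ with $h2^{-u}\le\delta$, and let $\Gamma=(\mathbb F_2^u)^h$. Put $g=|\Gamma|$ and index the coordinates of $\{0,1\}^g$ by the elements of $\Gamma$. Define
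$$\eta(z)=\sum_{i\in\Gamma}z(i)\,i\ \in\Gamma .$$
Let $Z$ consist of those $z$ for which all $h$ components $\eta(z)_1,\dots,\eta(z)_h\in\mathbb F_2^u$ are nonzero. The map $\eta$ is linear and onto, so $|Z|/2^g=(1-2^{-u})^h\ge1-\delta$.

Given $z_1,\dots,z_h$, take
$$i=(\eta(z_1)_1,\ \eta(z_2)_2,\ \dots,\ \eta(z_h)_h)\in\Gamma.$$
Then $\eta(z_j^{\oplus i})=\eta(z_j)+i$ has $j$-th component zero. Hence $z_j^{\oplus i}\notin Z$ for every $j$. ∎

The next lemma tests the remaining $k$ bits with short clauses and only one spare position in the bag.

**Lemma 4.** Let $k\ge(h+1)2^h+2$, and let $B\subseteq\{0,1\}^k$ with $1\le|B|\le h$. For fixed $h$, one can construct in time polynomial in $k$ a 3-CNF formula $H$ over $x=(x_1,\dots,x_k)$, a variable $p$, and auxiliary variables, such that:

1. an assignment to $x$ and $p$ extends to a model of $H$ if and only if $p=0$ or $x\notin B$;
2. the primal graph of $H$ has a path decomposition of width at most $k$ whose first bag is $\{x_1,\dots,x_k\}$.

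*Proof.* Call two coordinates equivalent if every member of $B$ has the same value in both. There are at most $2^h$ classes. Let $R$ be a set of representatives, and let $\rho(i)$ be the representative of $i$. Let $i_1,\dots,i_\ell$ be the coordinates outside $R$, where $\ell\ge1$. Then $x\in B$ if and only if $x_{i_j}=x_{\rho(i_j)}$ for all $j$ and $x|_R\in B|_R$.

Introduce variables $e_j$ and $o_j$, with $o_1$ being $e_1$ itself. Express the definitions
$$e_j\leftrightarrow x_{i_j}\oplus x_{\rho(i_j)}\quad(1\le j\le\ell),\qquad o_j\leftrightarrow o_{j-1}\vee e_j\quad(2\le j\le\ell)$$
in 3-CNF. For each $b\in B$, add the clause $\neg p\vee o_\ell\vee(x|_R\ne b|_R)$. It has at most $2^h+2$ literals, and we split it into 3-clauses in the usual way, using at most $2^h$ new variables. This establishes the first property.

For the second property, start with the bag $\{x_1,\dots,x_k\}$. For $j=1,\dots,\ell$, add $e_j$ and then drop $x_{i_j}$. For $j=2,\dots,\ell$, add $o_j$ and then drop $o_{j-1}$ and $e_j$. These bags have at most $k+1$ elements and cover the definitions. What remains is $x|_R$ and $o_\ell$. A last bag adds $p$ and the splitting variables, and has at most $(h+1)2^h+2$ elements. ∎

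**Proposition 1.** For all $h\ge1$ and $\delta>0$ there is a $k_0$ with the following property. Given $k\ge k_0$ and a set system of rank $h$ with $m$ sets on at most $(1-\delta)2^{k+1}$ elements, one can construct in time $\mathrm{poly}(m,2^k)$ an instance $(F,P)$ such that:

1. $F$ is a 3-CNF formula whose primal and incidence graphs have treewidth at most $k$;
2. the number of covers is $2^{|P|}-\mathrm{pmc}(F,P)$.

*Proof.* Take $g$ and $Z$ from Lemma 3, and let $k_0=\max\{(h+1)2^h+2,\ g+g2^g\}$. Put
$$\Omega=Z\times\{0,1\}^{k+1-g},$$
so that $|\Omega|\ge(1-\delta)2^{k+1}$. Identify the universe with a subset of $\Omega$. Add each unused point of $\Omega$ as an element, together with one singleton set containing it. Every cover must use all new sets, so the number of covers is unchanged. We may thus assume that the universe is $\Omega$.

For each set $A_j$, apply Lemma 3 to the first $g$ coordinates of its members. This gives a coordinate $i=i(j)\le g$ with $v^{\oplus i}\notin\Omega$ for all $v\in A_j$. Write $y_{-i}$ for $y$ without coordinate $i$, and let $B_j=\{v_{-i}\mid v\in A_j\}$. Then
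$$y\in A_j\iff y_{-i(j)}\in B_j\qquad\text{for all }y\in\Omega.\tag{3}$$
Indeed, if $y_{-i}=v_{-i}$ with $v\in A_j$, then $y=v$ or $y=v^{\oplus i}$, and the latter point is not in $\Omega$.

The formula $F$ has address variables $y=(y_1,\dots,y_{k+1})$ and one projection variable $p_j$ per set. It is the conjunction of the following parts, each with its own auxiliary variables.

- A 3-CNF formula $H_0$ expresses $(y_1,\dots,y_g)\in Z$. It is obtained by splitting one clause for each point outside $Z$, and has at most $g+g2^g$ variables.
- For each $j\geq 1$, the formula $H_j$ is given by Lemma 4 for $B_j$, the variables $y_{-i(j)}$, and $p_j$.

By (3), an assignment $\alpha$ to $P$ extends to a model if and only if some $y\in\Omega$ lies in no $A_j$ with $\alpha(p_j)=1$. This proves the second claim.

For the first claim, take the root bag $\{y_1,\dots,y_{k+1}\}$. Attach to it one bag with all variables of $H_0$. Also attach the path decomposition of each $H_j$ by its first bag. Different parts share only address variables, so this is a TD of the primal graph of width $k$. For the incidence graph, consider each clause in turn. Attach a leaf, holding the clause and its at most three variables, to a bag that contains these variables. ∎

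### 4.2 From Max-SAT to Counting Covers

The link between counting covers and satisfiability through inclusion–exclusion is due to Cygan et al. [14]. Jain et al. [21] derive related lower bounds for restricted versions of #SAT from a counting form of Max-3-SAT. We need a version that preserves the number of variables exactly, and include a proof.

**Lemma 5.** Fix $h\ge1$. Let $Q$ be a multilinear integer polynomial of degree at most $h$ in $N$ variables, with $0\le Q\le M$ on $\{0,1\}^N$. The numbers
$$n_j=|\{x\in\{0,1\}^N\mid Q(x)=j\}|,\qquad0\le j\le M,$$
can be computed in time $\mathrm{poly}(N,M)$ from the number of covers of one set system of rank $h$ on $N$ elements. This system can be constructed in time $\mathrm{poly}(N,M)$.

*Proof.* Identify $x$ with a subset $X\subseteq[N]$ and write $Q(X)=\sum_{A\subseteq X}Q_A$, where $Q_A=0$ for $|A|>h$. Let $L=(N+1)(M+1)$. For each $A\subseteq[N]$ with $1\le|A|\le h$, take $m_A$ copies of $A$, where $0\le m_A<2L$ and
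$$m_A\equiv\begin{cases}(N+1)Q_A+L&\text{if }|A|=1,\\(N+1)Q_A&\text{otherwise}\end{cases}\pmod{2L}.$$
Put $m_A=0$ for all other $A$. By inclusion–exclusion, the number of covers is
$$K=\sum_{X\subseteq[N]}(-1)^{N-|X|}\,2^{\sum_{A\subseteq X}m_A}.$$

Modulo $2^L+1$ we have $2^L\equiv-1$, so exponents matter only modulo $2L$. By construction,
$$(N+1)Q_\emptyset+\sum_{A\subseteq X}m_A\equiv(N+1)Q(X)+L|X|\pmod{2L}.$$
The term $L|X|$ cancels the alternating sign, and we obtain
$$(-1)^N2^{(N+1)Q_\emptyset}K\equiv\sum_{X\subseteq[N]}2^{(N+1)Q(X)}=\sum_{j=0}^Mn_j2^{(N+1)j}\pmod{2^L+1}.$$
Since $n_j\le2^N$, the right-hand side is smaller than $2^L$. It is therefore determined by $K$, and its digits in base $2^{N+1}$ are the numbers $n_j$. ∎

**Theorem 2.** Let $0<\varepsilon<1$. Suppose that PMC can be solved in time $2^{(1-\varepsilon)2^{k+1}}\mathrm{poly}(n)$ on 3-CNF formulas whose primal and incidence graphs both have treewidth at most $k$. Then, for every fixed $h$, Max-$h$-SAT with $N$ variables and $m$ clauses can be solved in time $2^{(1-\varepsilon/4)N}\mathrm{poly}(N+m)$. Within this time one can even count, for each $j$, the assignments that satisfy exactly $j$ clauses.

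*Proof.* The number of satisfied clauses is a multilinear integer polynomial $Q$ of degree at most $h$ with values between $0$ and $m$. Let $\delta=\varepsilon/2$, and choose the largest $k$ such that
$$N'=\lfloor(1-\delta)2^{k+1}\rfloor\le N.$$
By maximality, $N+1\le\lfloor(1-\delta)2^{k+2}\rfloor\le2N'+1$, so $N'\ge N/2$. Also $2^k=O(N)$. Instances with bounded $N$ are trivial, so we may assume that $k$ is at least the constant $k_0$ of Proposition 1.

Enumerate all assignments to $N-N'$ of the variables. For each one, apply Lemma 5 to the restriction of $Q$, and count the covers using Proposition 1 and the assumed algorithm. Adding the results gives all the required counts. All constructed instances have size $\mathrm{poly}(N+m)$.

Since $1-\varepsilon\le(1-\delta)^2$, we have $(1-\varepsilon)2^{k+1}\le(1-\delta)(N'+1)$. Up to a polynomial factor, the total time is therefore $2$ to the power
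$$N-N'+(1-\delta)(N'+1)\le N-\delta N'+1\le(1-\varepsilon/4)N+1.$$
Only the polynomial factor depends on $h$. ∎

The proof applies to every $Q$ as in Lemma 5. For example, it also gives the saving $\varepsilon/4$ for counting the zeros of a polynomial of any fixed degree over $\mathbb F_2$. To see this, read its coefficients as integers and add up the numbers $n_j$ with $j$ even.

## 5 Limits for Pathwidth: Base Two

Along a path decomposition, the set of feasible addresses behaves like a memory of $2^k$ bits. Only monotone operations on this memory are available. Storing every bit together with its negation would waste half of it. The same factor two appears in the $2^{N/(2+\varepsilon)}$ lower bound for universality of $N$-state automata [5].

We avoid this loss by checking only that no bit changes from $1$ to $0$ and that the number of ones stays the same. This is the principle behind Berger codes [7] and inductive counting [20].

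### 5.1 Programs with Monotone Registers

**Definition 2 (OR-Program).** An *OR-program* has Boolean registers, all initially $1$, and executes a sequence of instructions of three kinds.

- *Clear:* $r\leftarrow0$.
- *Merge:* $r\leftarrow r\vee r'$, for distinct registers $r$ and $r'$.
- *Read:* given an input variable $p$ not read before and disjoint nonempty sets $R_0,R_1$ of registers, set $r\leftarrow r\wedge\neg p$ for all $r\in R_0$ and $r\leftarrow r\wedge p$ for all $r\in R_1$.

The program *accepts* an assignment to its input variables if some register holds $1$ at the end.

**Lemma 6.** Let $k\ge1$. From an OR-program with at most $2^k$ registers, $L$ instructions, and input variables $P$, one can construct in time $\mathrm{poly}(L,2^k)$ a CNF formula $F$ of primal pathwidth at most $k$ such that $\mathrm{pmc}(F,P)$ is the number of accepted assignments.

*Proof.* Name the registers by points of $\{0,1\}^k$, and clear the unused points at the start. We translate the instructions in order, keeping $k$ *current* address variables $y$ and the following invariant:

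> For every assignment $\alpha$ to the inputs read so far and every $v\in\{0,1\}^k$, the clauses produced so far are satisfiable together with $\alpha$ and $y=v$ if and only if register $v$ holds $1$.

It holds for the empty set of clauses.

To clear $r$, add the clause $y\ne r$. To read $p$, add the clauses $(y\ne r)\vee\neg p$ for $r\in R_0$ and $(y\ne r)\vee p$ for $r\in R_1$. Both steps preserve the invariant and fit into a bag of at most $k+1$ variables.

For merges, consider a relation $\rho$ on $\{0,1\}^k$ whose pairs differ at most in a fixed coordinate $i$. Take a new variable $y_i'$, and let $y'$ be $y$ with $y_i'$ in place of $y_i$. At most $2^{k+1}$ clauses over $y$ and $y_i'$ express $(y,y')\in\rho$. Add them and make $y'$ current. This replaces the set of registers holding $1$ by its image under $\rho$.

In this way we can swap two registers that are adjacent in the hypercube, by taking the transposition as $\rho$. We can also merge $r'$ into an adjacent $r$, by taking the identity together with the pair $(r',r)$. For a general merge, move the content of $r'$ by swaps along a shortest path to a neighbor of $r$, merge, and undo the swaps.

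Each step has a bag consisting of the current variables and at most one new variable. No variable returns after it is dropped, so these bags form a path decomposition of width at most $k$. At the end, the invariant says that $\alpha$ extends to a model if and only if it is accepted. ∎

**Proposition 2.** Let $G$ be a CNF formula, given with a path decomposition of its primal graph whose bags have at most $w\ge1$ elements. Suppose that
$$w+12\lceil\sqrt w\,\rceil+17\le2^k.$$
Then one can construct, in time polynomial in the input size and $2^k$, an instance $(F,P)$ of primal pathwidth at most $k$ with $\#G=2^{|P|}-\mathrm{pmc}(F,P)$.

*Proof.* Let $B_1,\dots,B_\ell$ be the bags, and put $B_0=B_{\ell+1}=\emptyset$. By repeating bags, we can assign each clause to a bag containing its variables so that no bag receives two clauses. Going along the path, give each variable $x$ a *slot* $\sigma(x)\in[w]$ such that variables sharing a bag have different slots.

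The inputs are $P=\{p_{t,x}\mid x\in B_t\}$. Call an assignment to $P$ *good* if all copies $p_{t,x}$ of each $x$ agree and every clause is satisfied by the copies in its bag. There are exactly $\#G$ good assignments. By Lemma 6, it suffices to give an OR-program with at most $2^k$ registers that accepts exactly the other assignments.

*Errors.* Let $q=\lceil\sqrt w\,\rceil$ and
$$\Delta_t=\sum_{x\in B_t\cap B_{t+1}}(p_{t+1,x}-p_{t,x}).$$
An assignment fails to be good if and only if one of the following errors occurs for some $t$:

- **(E1)** $p_{t,x}=1$ and $p_{t+1,x}=0$ for some $x\in B_t\cap B_{t+1}$;
- **(E2)** $\Delta_t$ is nonzero modulo $q$ or modulo $q+1$;
- **(E3)** the copies in $B_t$ falsify the clause assigned to $B_t$.

Clearly a good assignment has no error. Conversely, without (E1) all summands of $\Delta_t$ are nonnegative, so $0\le\Delta_t\le w<q(q+1)$. Without (E2) it follows that $\Delta_t=0$, so all copies agree. Without (E3) the assignment is then good.

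*Registers.* We use slot registers $s_1,\dots,s_w$ and the following $4q+5$ *control* registers.

- The register $\mathsf{one}$ stays $1$ until the final step. Merging from it sets any register to $1$.
- The register $\mathsf{err}$ is cleared at the start and collects errors.
- The register $\mathsf{cl}$ tests the current clause.
- There are two *counters*, one for even and one for odd $t$. Each stores a residue modulo $q$ and a residue modulo $q+1$. It has one register per possible value of each residue, and exactly the registers of the current values hold $1$.

*Updates.* Let $W$ consist of the control registers and one slot register. With a single read of $p$, we can simultaneously replace each register of $W$ by any disjunction of terms $r\wedge p$ and $r\wedge\neg p$ with $r\in W$. To do so, copy each $r\in W$ into two scratch registers $r^0$ and $r^1$ by clearing and merging. Read $p$ with $R_b=\{r^b\mid r\in W\}$. Then clear $W$ and merge the desired terms back in.

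This needs $2(4q+6)$ scratch registers, which are reused. The total number of registers is $w+12q+17$. Such an update can keep a register unchanged, since $r=(r\wedge p)\vee(r\wedge\neg p)$. It can also add $p$ to a residue stored in registers $c_i$, by
$$c_i\leftarrow(c_i\wedge\neg p)\vee(c_{i-1}\wedge p)$$
with cyclic indices. Subtraction is symmetric.

*The program.* For $t=1,\dots,\ell$, do the following.

1. Set the counter of parity $t$ to zero. Set $\mathsf{cl}$ to $1$ if $B_t$ has a clause, and to $0$ otherwise.
2. For each $x\in B_t$, perform one update with $p=p_{t,x}$ that has the following simultaneous effects.
   - If $x\in B_{t-1}$, set $\mathsf{err}\leftarrow\mathsf{err}\vee(s_{\sigma(x)}\wedge\neg p)$ and add $p$ to the counter of parity $t-1$.
   - If $x\in B_{t+1}$, subtract $p$ from the counter of parity $t$.
   - Set $s_{\sigma(x)}\leftarrow\mathsf{one}\wedge p$.
   - Keep $\mathsf{cl}$ at $1$ only if the value $p$ for $x$ does not satisfy the clause of $B_t$.
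3. Merge $\mathsf{cl}$ into $\mathsf{err}$. If $t>1$, also merge into $\mathsf{err}$ all registers for nonzero residues in the counter of parity $t-1$.

Finally, clear all registers except $\mathsf{err}$.

When $p_{t,x}$ is read and $x\in B_{t-1}$, the register $s_{\sigma(x)}$ holds $p_{t-1,x}$, because no other variable of $B_{t-1}\cup B_t$ has this slot. So Step 2 detects exactly (E1). In Step 3, the inspected counter holds the residues of $\Delta_{t-1}$, and $\mathsf{cl}$ holds $1$ exactly if $B_t$ has a clause that is falsified. So Step 3 detects exactly (E2) and (E3). ∎

### 5.2 Consequences

**Theorem 3.** Let $0<\varepsilon<1$. Suppose that PMC can be solved in time $2^{(1-\varepsilon)2^k}\mathrm{poly}(n)$ on formulas of primal pathwidth at most $k$. Then the models of a general formula with $N$ variables and size $s$ can be counted in time $2^{(1-\varepsilon/4)N}\mathrm{poly}(s)$.

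*Proof.* If $\log s\ge\varepsilon N/8$, exhaustive search takes time $\mathrm{poly}(s)$. Otherwise, let $k=\lfloor\log N\rfloor$ and $N'=\lfloor(1-\varepsilon/2)2^k\rfloor$. Enumerate all assignments to $N-N'$ of the variables.

For each restricted formula, introduce one variable per gate, express the gate definitions by clauses, and require the output to be true. The resulting CNF formula $G$ has the same number of models as the restricted formula.

Evaluate the gates recursively, always starting with the larger subformula, and keep each gate variable until its parent is evaluated. Apart from the current gate and its children, we keep one gate variable for each ancestor at which we entered the smaller subformula. There are at most $\log s$ such ancestors. Putting the $N'$ remaining variables into every bag gives a path decomposition of $G$ with bags of size at most
$$w=N'+\lfloor\log s\rfloor+3\le(1-\varepsilon/4)2^k+3,$$
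where we used $N<2^{k+1}$.

For sufficiently large $N$, Proposition 2 applies, and one call of the assumed algorithm yields $\#G$. Up to a factor $\mathrm{poly}(s)$, the total time is $2$ to the power
$$N-N'+(1-\varepsilon)2^k\le N-\tfrac{\varepsilon}{2}2^k+1\le(1-\varepsilon/4)N+1.\qquad∎$$

Theorems 1, 2, and 3 together determine the bases.

**Corollary 1.** Consider the infimum of all $b\ge1$ for which PMC can be solved in time $b^{2^k}\mathrm{poly}(n)$.

1. Under the Uniform Max-SAT Hypothesis, it equals $4$ when $k$ is the primal treewidth, and also when $k$ is the incidence treewidth. Both statements remain true for 3-CNF formulas.
2. Under the Formula-SAT Hypothesis, it equals $2$ when $k$ is the primal pathwidth. In particular, it is at least $2$ for primal treewidth.

Without any hypothesis, we can say exactly what a subexponential dependence on $2^k$ would mean for pathwidth. The second statement below would refute the primal pathwidth SETH of Lampis [22] in a strong form.

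**Corollary 2.** The following statements are equivalent.

1. For every $\varepsilon>0$, PMC can be solved in time $2^{\varepsilon2^k}\mathrm{poly}(n)$ on formulas of primal pathwidth at most $k$.
2. For every $\varepsilon>0$, #SAT can be solved in time $2^{\varepsilon w}\mathrm{poly}(n)$, given a path decomposition of the primal graph with bags of size at most $w$.

*Proof.* The first statement implies the second by Proposition 2, because the least admissible $k$ satisfies $2^k\le60w$.

For the converse, compute a nice path decomposition of width at most $k$ of the primal graph of $F$. For each node $t$ and each $\beta\in\{0,1\}^{X_t}$, introduce a variable that states whether $(\beta,\emptyset)$ belongs to the signature at $t$. By the proof of Lemma 1, it is a function of at most two such variables of the child and, if $t$ removes a projection variable, of that variable. Express these definitions by clauses and require the variable of the root to be true.

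The resulting formula has size $2^{O(k)}n$, and it has exactly $\mathrm{pmc}(F,P)$ models over $P$ and the new variables. For each node, form a bag from its variables, those of its child, and the removed projection variable, if any. This is a path decomposition with bags of size at most $2^{k+2}+1$. The second statement now implies the first, since $2^{O(k^3)}=O(2^{\varepsilon2^k})$ for every fixed $\varepsilon>0$. ∎

## 6 Discussion and Conclusion

We have reduced the base in the runtime of projected model counting to $4$, for both primal and incidence treewidth. Any smaller base would give an exponential saving for Max-$h$-SAT that is independent of $h$. For primal pathwidth the base is $2$, and any smaller base would give an exponential saving for general formulas. Under the Uniform Max-SAT Hypothesis, the optimal dependence on treewidth is therefore the square of the optimal dependence on primal pathwidth, up to factors $2^{o(2^k)}$.

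The optimality statements are conditional, and the one for treewidth needs the stronger hypothesis. It would be interesting to derive base $4$ from the Formula-SAT Hypothesis alone.

Two further cases remain open. The formulas of Lemma 6 have clauses with $k+1$ literals, so we do not obtain a matching bound for incidence pathwidth. For deciding $\forall\exists$-formulas, Proposition 2 still gives base $2$ under the Formula-SAT Hypothesis, since $G$ is unsatisfiable exactly if $\mathrm{pmc}(F,P)=2^{|P|}$. Section 4, however, relies on counting. The optimal base of this decision problem for primal treewidth thus lies between $2$ and $4$ under that hypothesis, and we do not know its value.
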